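\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\title[A short proof of the double-comet theorem]
{A short proof of the double-comet conjecture\\ for trees of order at least 200}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The spectral gap of a tree is its largest adjacency eigenvalue minus its
second largest. A balanced double comet is a path with the same number of
pendant vertices added at both ends. Cai, Chen and Zhang proved that, for
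$n\ge200$, only balanced double comets minimize the gap among trees on $n$
vertices. This confirms a conjecture of Jovovi\'c, Koledin and Stani\'c in
that range. We give a short self-contained proof of their theorem, with the
same threshold. It rescales the positive and negative parts of a second
eigenvector and applies two sum-of-squares identities along the path from
its maximum to its minimum.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Let $T$ be a tree on $n\ge2$ vertices with adjacency eigenvalues
$\lambda_1(T)>\lambda_2(T)\ge\cdots\ge\lambda_n(T)$. Its \emph{spectral
gap}, and the least gap at order $n$, are
\[
 g(T)=\lambda_1(T)-\lambda_2(T),\qquad
 g_n=\min\{g(T):T\text{ is a tree of order }n\}.
\]
Given $k\ge0$ and $\ell\ge2$, take a path with $\ell$ vertices, call its two
ends \emph{hubs}, and join each hub to $k$ new vertices of its own. The
resulting tree of order $2k+\ell$ is the \emph{balanced double comet}
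$C(k,\ell)$.

The following conjecture is due to Jovovi\'c, Koledin and
Stani\'c~\cite{JKS}, who checked it by computer up to order $20$.

\begin{conjecture}[Jovovi\'c--Koledin--Stani\'c]
\label{conj:double-comet}
At each order $n\ge2$, some balanced double comet has gap $g_n$.
\end{conjecture}

The gap of a double comet decays exponentially in the distance between its
hubs, at a rate set by the number of leaves. Each vertex can therefore be
spent either on the distance or on the rate. One has to show that no other
way of spending vertices does as well.

Cai, Chen and Zhang~\cite[Theorem~1.2]{CCZ} did this for $n\ge200$. The
purpose of this paper is to give a simpler proof of their result.

\begin{theorem}[Cai--Chen--Zhang]
\label{thm:main}
Let $n\ge200$. If $T$ is a tree of order $n$ and $g(T)=g_n$, then $T$ is a
balanced double comet. In particular, Conjecture~\ref{conj:double-comet} is
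true at order $n$, and
\[
 g_n=\min_{0\le k\le\lfloor(n-2)/2\rfloor}g(C(k,n-2k)).
\]
\end{theorem}

As in \cite{CCZ}, the best value of $k$ is not determined, and the orders
$21\le n\le199$ are not treated.

The proof in \cite{CCZ}, the only earlier one we know, cuts a minimizer at a
spectral center in the sense of Kumar, Mohar, Pragada and Zhan~\cite{KMPZ}
and studies the Perron vectors of two of the pieces. It requires a case
analysis of trees with spectral radius near two, a bound of three on an
integer defect, resolvent estimates that fix the hub degrees, a
two-dimensional Schur complement, and a last comparison that removes the
remaining defect. None of these steps is needed here. For connected graphs,
Liu, Tait and Wang~\cite{LTW} showed that the minimizers of large order are
double kites, that is, two equal cliques joined by a path.

We keep the general plan of \cite{CCZ}: wasted vertices are measured by a
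defect in the exponent of a lower bound, which is then compared with a
double comet chosen by rounding a real maximizer. We also use two standard
devices that appear in \cite{LTW}, namely Cauchy--Schwarz along a path with
Perron weights and the splitting of a second eigenvector by sign. The
simplification comes from applying them to a rescaled eigenvector, and from
Lemma~\ref{lem:budget}, which controls both the norm of that vector and the
shape of the tree.

Here is an outline. Rescale the positive and negative parts of a
$\lambda_2$-eigenvector separately, to obtain a vector $z$ with maximum $1$
and minimum $-1$. Suppose that the path from a maximum to a minimum has $d$
edges and misses $m$ vertices. For a minimizer one finds
$\lambda_2=t+t^{-1}$ with $t>3$, and
\[
 g(T)\,\|z\|^2\ge\tfrac72\,t^{1-d}.
\]
Our defect is the real number $\delta=m-2(t^2+1)$. Completing one square for
each edge shows that $\|z\|^2\le5+\delta/2$, and that $\delta\ge7/8$ unless
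$T$ is a balanced double comet. The resulting factor $t^\delta$ in the gap
is too large for a minimizer.

Section~\ref{sec:upper} bounds $g_n$ from above. Section~\ref{sec:path}
contains the estimate along a path, Section~\ref{sec:defect} treats the
defect, and Section~\ref{sec:comparison} combines the three.

Throughout, $A$ is the adjacency matrix of the graph under discussion,
$R=\lambda_1$, $\beta=\lambda_2$, and $g=R-\beta$. Norms are Euclidean,
$\log$ is the natural logarithm, and $\xi_+=\max\{\xi,0\}$. The only results
assumed are the spectral theorem, the Perron--Frobenius theorem, and Cauchy
interlacing.

\section{An upper bound from double comets}
\label{sec:upper}

The next bound holds without the factor $\sqrt2$ by
\cite[Theorem~3.1]{CCZ}. The weaker form is enough for us, and an
approximate eigenvector proves it directly.

\begin{lemma}[Gap of a double comet]
\label{lem:comet}
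Let $k\ge5$, $d\ge3$, and $r=\sqrt{k-1}$. Then
\[
 g(C(k,d+1))\le\sqrt2\,r^{1-d}.
\]
\end{lemma}

\begin{proof}
Put $\Lambda=r+r^{-1}$, so that $r\ge2$, $\Lambda\ge5/2$, and $k=r\Lambda$.
Let $v_0,\ldots,v_d$ be the path between the hubs. Define $\psi$ to be
$r^{-i}$ at $v_i$, and give each leaf the value of its hub divided by
$\Lambda$. Then $(A-\Lambda I)\psi$ vanishes except at $v_d$, where it equals
\[
 r^{1-d}+r\cdot r^{-d}-\Lambda r^{-d}=(1-r^{-2})r^{1-d}.
\]
Fix a reflection of the tree that exchanges the hubs, let $\psi'$ be the
image of $\psi$, and let $w=\psi\pm\psi'$. Then
$\|(A-\Lambda I)w\|=\sqrt2\,(1-r^{-2})r^{1-d}$. The hubs and leaves alone give
\[
 \|w\|^2\ge2(1+k/\Lambda^2)(1-r^{-d})^2\ge4(1-r^{-2})^2,
\]
because $k/\Lambda^2=(1+r^{-2})^{-1}\ge1-r^{-2}$ and
$(1-r^{-d})^2\ge1-2r^{-3}\ge1-r^{-2}$.

The vectors that are even under the reflection, and those that are odd, form
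two orthogonal $A$-invariant subspaces. By the spectral theorem, $A$ has on
each of them an eigenvalue within $r^{1-d}/\sqrt2<1/2$ of $\Lambda$. Both
eigenvalues exceed $2$. Deleting the hubs leaves a graph of maximum degree
at most two, so $\lambda_3\le2$ by interlacing. The two eigenvalues are
therefore $\lambda_1$ and $\lambda_2$.
\end{proof}

We now choose $k$ by rounding, as in \cite[Lemma~7.2]{CCZ}.

\begin{corollary}
\label{cor:upper}
Let $n\ge200$. Then
\begin{equation}
 g_n<\tfrac53\,t^{\,2t^2+4-n}\qquad\text{for every real }t>0,
 \label{eq:upper}
\end{equation}
and
\begin{equation}
 n\,g_n<3^{3-n}.
 \label{eq:small}
\end{equation}
\end{corollary}

\begin{proof}
Put $b=n/2-2\ge98$ and $f(\tau)=(b-\tau)\log\tau$ for $\tau>0$, so that
$t^{2t^2+4-n}=e^{-f(t^2)}$. The derivative $f'(\tau)=b/\tau-1-\log\tau$
decreases to $-\infty$, and $f'(20)>0$ since $\log20<3$. Hence $f$ has its
maximum at a point $\nu>20$ with $b=\nu(1+\log\nu)$. For $\tau\ge\nu$,
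\[
 |f''(\tau)|=\frac b{\tau^2}+\frac1\tau
 \le\frac{2+\log\nu}{\nu}<\frac{2+\log20}{20}<\frac14 .
\]
By Taylor's theorem, $j=\lceil\nu\rceil$ satisfies $f(j)>f(\nu)-1/8$. Take
$k=j+1$ and $d=n-2k-1=2(b-j)+1$. Since $b>2\nu>j+1$, we have $d\ge3$, and
Lemma~\ref{lem:comet} gives
\[
 g_n\le\sqrt2\,e^{-f(j)}<\sqrt2\,e^{1/8}e^{-f(t^2)}.
\]
This proves \eqref{eq:upper}, as $\sqrt2\,e^{1/8}<\frac87\sqrt2<\frac53$.

With $t=5$ we get $g_n<5^{55-n}$, so \eqref{eq:small} follows from
$n3^{n-3}<5^{n-55}$. The latter holds at $n=200$ because
$200\cdot3^{197}<(3^7)^{29}<(5^5)^{29}$, and it persists for larger $n$
because $3(n+1)/n<5$.
\end{proof}

\section{A lower bound along one path}
\label{sec:path}

Bounding a gap by Cauchy--Schwarz along paths is a classical method for
reversible chains~\cite{DS}. It is used with the Perron weights below in
\cite[Lemma~2.1]{LTW}. We estimate the resistance of the whole path by a
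single recurrence, which gives the exponential rate of
Lemma~\ref{lem:comet}. A related recurrence for Perron coordinates is
\cite[Lemma~6.4]{CCZ}.

\begin{lemma}[Cost of a sign change]
\label{lem:path}
Let $v_0,\ldots,v_d$ be a path in a connected graph $G$, and let $r>1$
satisfy $R\le r+r^{-1}$. Every real vector $z$ with $z_{v_0}=1$ and
$z_{v_d}=-1$ satisfies
\[
 z^{\mathsf T}(RI-A)z\ge4(1-r^{-2})\,r^{1-d}.
\]
\end{lemma}

\begin{proof}
Let $x$ be a positive Perron vector. Expanding the squares and using $Ax=Rx$
shows that
\[
 z^{\mathsf T}(RI-A)z
 =\sum_{ab\in E(G)}x_ax_b\Bigl(\frac{z_a}{x_a}-\frac{z_b}{x_b}\Bigr)^2 .
\]
Write $x_i=x_{v_i}$, and put
\[
 \rho_j=\sum_{i=1}^j\frac1{x_{i-1}x_i},\qquad \sigma_j=x_0x_j\rho_j
 \qquad(0\le j\le d).
\]
Keeping only the edges of the path and applying Cauchy--Schwarz, we obtain
\[
 z^{\mathsf T}(RI-A)z\ge\frac1{\rho_d}\Bigl(\frac1{x_0}+\frac1{x_d}\Bigr)^2
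 \ge\frac4{\sigma_d}.
\]
Now $\sigma_0=0$ and $\sigma_1=1$. For $0<j<d$ we have
$\sigma_{j\pm1}=x_0x_{j\pm1}\rho_j\pm x_0/x_j$, and hence
\[
 \sigma_{j+1}+\sigma_{j-1}=x_0(x_{j+1}+x_{j-1})\rho_j
 \le R\sigma_j\le(r+r^{-1})\sigma_j .
\]
Thus $\sigma_{j+1}-\sigma_j/r\le r(\sigma_j-\sigma_{j-1}/r)$, which gives
$\sigma_j\le r^{j-1}+\sigma_{j-1}/r$ for $1\le j\le d$. Iterating,
$\sigma_d\le r^{d-1}(1+r^{-2}+r^{-4}+\cdots)=r^{d-1}/(1-r^{-2})$.
\end{proof}

\section{A rescaled eigenvector and its defect}
\label{sec:defect}

In this section $T$ is any tree of order $n\ge2$. Minimality plays no role,
and $\beta$ may be a multiple eigenvalue.

\subsection{The vector and its path}

Let $y$ be a $\beta$-eigenvector. It is orthogonal to the Perron vector, so
it takes both signs. Choose a vertex $u$ where $y$ is largest and a vertex
$v$ where $y$ is smallest. Split $y=y^+-y^-$ into its positive and negative
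parts, and set
\[
 z^+=\frac{y^+}{y_u},\qquad z^-=\frac{y^-}{|y_v|},\qquad z=z^+-z^- .
\]
The vectors $z^+$ and $z^-$ have disjoint supports and entries in $[0,1]$,
and $z^+_u=z^-_v=1$. Moreover,
\begin{equation}
 w^{\mathsf T}Aw\ge\beta\|w\|^2\qquad\text{for }w\in\{z^+,z^-,z\}.
 \label{eq:nodal}
\end{equation}
This is the usual nodal-domain inequality; compare \cite[Section~4]{LTW}. To
prove it, let $Q(w)=w^{\mathsf T}(A-\beta I)w$. Since $Ay^+\ge Ay=\beta y$
entrywise, $Q(y^+)\ge0$. Adding a multiple of $y$ to $w$ does not change
$Q(w)$. So $Q\ge0$ on the span of $y^+$ and $y$, which contains all three
vectors.

Let $P$ be the $u$--$v$ path, let $d\ge1$ be its number of edges, and let
\[
 m=n-d-1
\]
be the number of vertices outside $P$. For each vertex $c\notin P$, let $c'$
be the neighbor of $c$ in the direction of $P$. The edges of $T$ are then
the $d$ edges of $P$ and the $m$ edges $cc'$.

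\subsection{One square for each edge}

\begin{lemma}[Weighted vertex count]
\label{lem:budget}
Let $s\ge1$, $\mu=s+s^{-1}$, and $w\in\{z^+,z^-\}$. Then
\begin{equation}
 \sum_{c\notin P}w_{c'}^2\ge s^2+1+\mu(\beta-\mu)\|w\|^2 .
 \label{eq:budget}
\end{equation}
For any one vertex $a\notin\{u,v\}$, the inequality remains true with
$(sw_a-1)_+^2$ added to its right side.
\end{lemma}

\begin{proof}
List the entries of $w$ along $P$ as $w_0,\ldots,w_d$, starting from $u$ if
$w=z^+$ and from $v$ if $w=z^-$. Then $w_0=1$ and $w_d=0$. Expanding the
squares verifies the identity
\[
 w^{\mathsf T}(\mu I-A)w
 =s+\frac1s\sum_{i=1}^d(sw_i-w_{i-1})^2
  +\frac1\mu\sum_{c\notin P}\bigl[(\mu w_c-w_{c'})^2-w_{c'}^2\bigr].
\]
By \eqref{eq:nodal}, the left side is at most $(\mu-\beta)\|w\|^2$. Multiply
by $\mu$, and use $\mu s=s^2+1$ and $\mu\ge s$, to get
\[
 \sum_{c\notin P}w_{c'}^2\ge s^2+1+\mu(\beta-\mu)\|w\|^2
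 +\sum_{i=1}^d(sw_i-w_{i-1})^2+\sum_{c\notin P}(\mu w_c-w_{c'})^2 .
\]
Dropping the last two sums gives \eqref{eq:budget}. For the second
assertion, keep the square whose first term is $sw_a$ or $\mu w_a$. It is at
least $(sw_a-1)_+^2$, because all entries of $w$ lie in $[0,1]$.
\end{proof}

We use the lemma twice. Taking $\mu=\beta$ restricts the shape of $T$, and
taking a smaller $\mu$ bounds the norm of $z$.

\begin{proposition}[Defect bounds]
\label{prop:defect}
Suppose that $\beta=t+t^{-1}$ with $t\ge3$, and put $\delta=m-2(t^2+1)$. If
$T$ is not a balanced double comet, then
\[
 \delta\ge\frac78\qquad\text{and}\qquad\|z\|^2\le5+\frac\delta2 .
\]
\end{proposition}

\begin{proof}
First apply Lemma~\ref{lem:budget} with $s=t$, so that $\mu=\beta$.

Suppose that $c'\in\{u,v\}$ for every $c\notin P$. Then $T$ consists of $P$
together with $k_u$ leaves at $u$ and $k_v$ leaves at $v$, say. For $z^+$
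and $z^-$, inequality \eqref{eq:budget} reads $k_u\ge t^2+1$ and
$k_v\ge t^2+1$. The integers $k_u$ and $k_v$ are distinct by hypothesis and
have sum $m$, so $\delta\ge1$.

Otherwise some $a=c'$ lies outside $\{u,v\}$. Put $\xi=|z_a|$. Adding the
strengthened inequalities for $z^+$ and $z^-$ gives
\[
 m-1+\xi^2\ge\sum_{c\notin P}z_{c'}^2\ge2(t^2+1)+(t\xi-1)_+^2 .
\]
Hence $\delta\ge1-\xi^2+(3\xi-1)_+^2$. This expression is at least $8/9$ for
$\xi\le1/3$, and equals $7/8+8(\xi-3/8)^2$ for $\xi\ge1/3$. So
$\delta\ge7/8$ in every case.

Next take $s=t-1\ge2$. Then
\[
 \mu(\beta-\mu)=\Bigl(s+\frac1s\Bigr)\Bigl(1-\frac1{st}\Bigr)
 =s+\frac{s-1}{s^2t}\ge s .
\]
Adding \eqref{eq:budget} for $z^+$ and $z^-$ gives
$m\ge2(s^2+1)+s\|z\|^2$. Since $m=2(s^2+1)+4s+2+\delta$, it follows that
$\|z\|^2\le4+(2+\delta)/s\le5+\delta/2$.
\end{proof}

\section{The comparison of the two bounds}
\label{sec:comparison}

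\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T$ have order $n\ge200$ and gap $g=g_n$, and take $z$, $d$ and $m$ from
Section~\ref{sec:defect}. Define $t\ge3$ by
\[
 t+t^{-1}=\max\{\beta,10/3\},
\]
and put $r=t(1+g)$. Then
\[
 r+r^{-1}\ge t(1+g)+t^{-1}(1-g)\ge t+t^{-1}+g\ge R,
\]
so Lemma~\ref{lem:path} applies to $z$ and $P$. By Bernoulli's inequality
and \eqref{eq:small}, $(1+g)^{1-d}\ge1-ng>63/64$. Together with
\eqref{eq:nodal}, this yields
\begin{equation}
 g\|z\|^2\ge z^{\mathsf T}(RI-A)z
 \ge4\cdot\frac89\cdot\frac{63}{64}\,t^{1-d}=\frac72\,t^{1-d}.
 \label{eq:lower}
\end{equation}

If $t=3$, then $\|z\|^2\le n$ and $d\le n-1$ turn \eqref{eq:lower} into
$ng>3^{3-n}$, contrary to \eqref{eq:small}. Therefore $t>3$ and
$\beta=t+t^{-1}$.

Suppose that $T$ is not a balanced double comet, and let $\delta\ge7/8$ be
as in Proposition~\ref{prop:defect}. We have
$1-d=m+2-n=\delta+2t^2+4-n$ and $\|z\|^2\le5+\delta/2$. Thus
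\eqref{eq:lower} gives
\[
 g\ge\frac{7\cdot3^\delta}{10+\delta}\;t^{\,2t^2+4-n}.
\]
The fraction increases with $\delta\ge0$. Also $3^{7/8}>13/5$, because
$(13/5)^8<46^2<3^7$. Consequently
\[
 \frac{7\cdot3^\delta}{10+\delta}>7\cdot\frac{13}5\cdot\frac8{87}
 =\frac{728}{435}>\frac53,
\]
which contradicts \eqref{eq:upper}. Hence $T$ is a balanced double comet.

The balanced double comets of order $n$ are the trees $C(k,n-2k)$ with
$0\le k\le\lfloor(n-2)/2\rfloor$, so the formula for $g_n$ follows.
\end{proof}

\section{Further questions}
\label{sec:further}

Sections~\ref{sec:path} and~\ref{sec:defect} apply at every order. The size
of $n$ is needed mainly for \eqref{eq:small}, which lets us dismiss
$\beta\le10/3$ with the trivial bounds $\|z\|^2\le n$ and $d\le n-1$.
Lemma~\ref{lem:budget} still gives information for smaller $\beta$. We do
not know whether it can be sharpened enough to cover all orders down to
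$21$.

Lemma~\ref{lem:path} and inequality \eqref{eq:nodal} hold in every connected
graph, whereas Lemma~\ref{lem:budget} depends on the absence of cycles. A
substitute for it in which cliques take the place of stars might shorten the
proof of the double-kite theorem of \cite{LTW} and give it an explicit
threshold.

\begin{thebibliography}{9}

\bibitem{CCZ}
D.~Cai, Z.~Chen, and X.-D.~Zhang,
\emph{A finite threshold for the double-comet conjecture},
preprint, 2026,
\href{https://arxiv.org/abs/2610.02913}{arXiv:2610.02913}.

\bibitem{DS}
P.~Diaconis and D.~Stroock,
\emph{Geometric bounds for eigenvalues of Markov chains},
Ann. Appl. Probab. \textbf{1} (1991), no.~1, 36--61.

\bibitem{JKS}
I.~Jovovi\'c, T.~Koledin, and Z.~Stani\'c,
\emph{Trees with small spectral gap},
Ars Math. Contemp. \textbf{14} (2018), no.~1, 197--207.

\bibitem{KMPZ}
H.~Kumar, B.~Mohar, S.~Pragada, and H.~Zhan,
\emph{On the second largest adjacency eigenvalue of trees with given
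diameter},
Linear Multilinear Algebra \textbf{73} (2025), no.~13, 2944--2972.

\bibitem{LTW}
L.~Liu, M.~Tait, and Y.~Wang,
\emph{Connected graphs with minimum adjacency spectral gap},
preprint, 2026,
\href{https://arxiv.org/abs/2609.37774}{arXiv:2609.37774}.

\end{thebibliography}
\end{document}
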